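\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The Euler equations with inflow and outflow]{Uniqueness and stability for the two-dimensional Euler equations with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
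We prove that the two-dimensional Euler equations with prescribed normal velocity and entering vorticity have exactly one global solution in Yudovich's class. The inlets and outlets may touch, move, appear and disappear. For bounded vorticity we also obtain H\"older stability and a rate of convergence for the vanishing viscosity limit.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the flow of an ideal fluid through a bounded domain $\Omega\subset\R^2$,
\begin{equation}\label{eq:E}\tag{E}
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p=0,\quad \dv u=0 &&\text{in }\Omega,\\
&u\cdot n=g &&\text{on }\dO,\\
&\omega=a+\kappa\,u\cdot n^\perp &&\text{on }\{g<0\},
\end{aligned}
\end{equation}
with initial velocity $u_0$. Here $\omega=\curl u$ is the vorticity, $n$ is the outward normal, and $g$, $a$, $\kappa$ are given functions of time and position. If $\kappa=0$, one prescribes the vorticity of the entering fluid. General $\kappa$ corresponds to Navier's friction law at the inlet.

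When $g=0$, Yudovich proved that solutions with bounded vorticity are unique \cite{Y63}, and later extended this to slightly unbounded vorticity \cite{Y95}. He also studied \eqref{eq:E} with $\kappa=0$, and obtained existence and uniqueness of classical solutions under assumptions that keep the vorticity regular \cite{Y64}. The problem is a basic model for channel flows \cite{AKM} and for the boundary control of fluids \cite{Cor}. Weak solutions have been constructed in \cite{Ale,BS} and, with Navier's law, in \cite{CA}.

Whether the uniqueness theorem of \cite{Y63} holds for \eqref{eq:E} is a question going back to these works. The difference $w$ of two solutions $u_1$, $u_2$ satisfies
\[
\frac{d}{dt}\int_\Omega|w|^2\,dx=-2\int_\Omega (w\cdot\nabla u_2)\cdot w\,dx-\int_{\dO}|w|^2g\,dS,
\]
and the last term has the wrong sign at the inlet. Weigant and Papin \cite{WP} controlled it, by means of an auxiliary harmonic function, for a flow across a rectangle. Noisette and Sueur \cite{NS} adapted their method to smooth domains in which each source and each sink is a whole component of the boundary. These are the closest earlier results that we know of. Both concern bounded vorticity, $\kappa=0$, and inlets which are fixed and separated from the outlets. They do not cover a stream crossing a disc.

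We settle the question with no assumption on the sets where $g$ is positive, negative or zero. Theorem~\ref{thm:main} gives global existence and uniqueness in every smooth bounded domain, and in rectangles, for all bounded $\kappa$ and for vorticities in the class of \cite{Y95}. Classical solutions cannot serve in this generality, since smooth data may produce a discontinuous vorticity, see Example~\ref{exmp}. For bounded vorticity, Theorem~\ref{thm:stab} gives H\"older dependence on all the data, including $g$. Theorem~\ref{thm:visc} gives an algebraic rate for the vanishing viscosity limit with Navier's law. For permeable walls this limit was obtained by compactness in \cite{CC}. Rates for bounded vorticity were known in the plane \cite{Che} and for impermeable walls \cite{Kel}.

The main idea comes from the work of Grunert and Tandy \cite{GT} on the Hunter--Saxton equation. There, a particle suddenly loses energy at its breaking time, and a naive distance between two solutions jumps upwards when the particle breaks in only one of them. They compare characteristics in the supremum norm and sort the particles in advance, according to their future. A particle may never break in either solution, or break at the same time in both. Every other particle is charged its full energy from the start.

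The same difficulty is present in \eqref{eq:E}. Formally, $\omega$ is constant along the characteristics $y_t=u(t,y)$ up to the time when $y$ leaves $\Omega$, and then the particle is lost. Near a point where $g$ changes sign, an arbitrarily small displacement decides whether a particle leaves or stays. In contrast to \cite{GT}, the exit time is not explicit, and it will in general differ between two solutions. We therefore continue the characteristics beyond the boundary and sort the particles by their largest future excursion,
\[
m(s,x)=\max_{s\le r\le t_1}\dist\big(y(r;s,x),\Omega\big).
\]
Particles with $m=0$ stay, those with $m\ge\sigma$ leave by a margin $\sigma$, and the rest are charged in full. We prove that this charge is of order $\sigma$, however the characteristics touch the boundary.

Section~2 contains the definitions, the known results that we use, and the existence of solutions. In Section~3 we introduce a metric and prove Lipschitz stability for functions transported by nearly Lipschitz fields. Section~4 contains the main result, and Section~5 treats the vanishing viscosity limit.

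\section{The Eulerian variables}

Throughout, $T>0$ is arbitrary, and $\Omega$ is either a bounded domain with smooth boundary or a rectangle. We write $v^\perp=(-v_2,v_1)$, $z^\pm=\max\{\pm z,0\}$, and $\Sigma=(0,T)\times\dO$. The corners of a rectangle are omitted from $\Sigma$.

We need three classical facts about $\Omega$. First, there are $N\in C_c^\infty(\R^2;\R^2)$ and $\ell>0$ such that the open balls satisfy
\begin{equation}\label{eq:N}
B\big(x-\theta N(z),\theta\big)\subset\Omega\quad\text{for }x\in\bO,\ |z-x|\le\ell,\ 0<\theta\le\ell.
\end{equation}
To obtain $N$, cover $\dO$ by charts in which $\Omega$ lies below a Lipschitz graph, glue the vertical directions by a partition of unity, and multiply by a large constant. Given a mollifier $\eta\in C_c^\infty(B(0,1))$, the shifted regularization
\[
J_\theta f(x)\coloneqq\int f\big(x-\theta N(x)-\theta z\big)\eta(z)\,dz,\qquad x\in\bO,
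\]
then only uses values of $f$ inside $\Omega$.

Second, let $Kf=\nabla^\perp\Delta^{-1}f$, with the Dirichlet condition for $\Delta$. Then $K$ is bounded from $L^p(\Omega)$ to $W^{1,p}(\Omega)$ for $1<p<\infty$, and its kernel satisfies
\begin{equation}\label{eq:K}
|K(x,z)|\le C|x-z|^{-1},\qquad |\nabla_{x,z}K(x,z)|\le C|x-z|^{-2}.
\end{equation}
For a rectangle this follows by odd reflection. By H\"older's inequality,
\begin{equation}\label{eq:Hol}
|Kf(x)-Kf(x')|\le Cp\,\|f\|_p\,|x-x'|^{1-2/p},\qquad p\ge4.
\end{equation}

Third, the divergence free and curl free fields tangent to $\dO$ have a finite $L^2$-orthonormal basis of smooth fields $H_j=\nabla^\perp h_j$. The basis is empty if $\Omega$ is simply connected. If $u,b\in W^{1,q}(\Omega)$, $q>2$, are divergence free with $u\cdot n=b\cdot n$, then
\begin{equation}\label{eq:BS}
u=b+K(\omega-\curl b)+\sum_j\big(c_j-\langle b,H_j\rangle\big)H_j,
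\end{equation}
where $\omega=\curl u$ and $c_j=\langle u,H_j\rangle$. We write $c=(c_j)$.

A \emph{velocity field} is a divergence free $u\in C([0,T]\times\bO)\cap L^\infty(0,T;W^{1,q}(\Omega))$, for some $q>2$. To its normal component $g=u\cdot n$ we associate the open sets $\Sigma_\pm=\{\pm g>0\}\subset\Sigma$ and the measure $d\mu=|g|\,dS\,dt$.

\begin{defn}[Admissible data]\label{def:data}
The data $(u_0,b,a,\kappa)$ are admissible if
\begin{itemize}
\item $b$ is a velocity field in $L^\infty(0,T;W^{1,\infty}(\Omega))$, and $g\coloneqq b\cdot n$,
\item $u_0\in W^{1,4}(\Omega)$, $\dv u_0=0$, and $u_0\cdot n=g(0)$,
\item $\kappa\in L^\infty(\Sigma)$, and $a$ is measurable on $\Sigma$,
\item $\omega_0=\curl u_0$ and $a$ satisfy $\|\omega_0\|_p+\|a\|_{L^p(\Sigma_-,\mu)}\le\Theta(p)$ for all $p\ge4$, where $\Theta\ge1$ is nondecreasing and
\begin{equation}\label{eq:Osg}
\int_4^\infty\frac{dp}{p\,\Theta(p)}=\infty.
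\end{equation}
\end{itemize}
They are \emph{bounded by $M$} if $u_0$, $\omega_0$, $b$, $\nabla b$, $a$, $\kappa$ have $L^\infty$ norms at most $M$.
\end{defn}

In a smooth domain, every continuous $g$ which is uniformly Lipschitz in $x$ and has $\int_{\dO}g\,dS=0$ comes from such a field $b$. Indeed, after subtracting point sources placed in the holes, $g$ is the tangential derivative of a $C^{1,1}$ function, which extends to a stream function.

\begin{defn}[Transported function]
Let $u$ be a velocity field with exponent $q$. A function $f$ with $\sup_t\|f(t)\|_q<\infty$ is transported by $u$, with trace $\hat f\in L^1(\mu)$, if
\begin{equation}\label{eq:weak}
\Big[\int_\Omega f\vp\,dx\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_\Omega f(\vp_t+u\cdot\nabla\vp)\,dx\,dt-\int_{t_0}^{t_1}\!\!\int_{\dO}\hat f\vp\,g\,dS\,dt
\end{equation}
for all $0\le t_0\le t_1\le T$ and all Lipschitz functions $\vp$ on $[t_0,t_1]\times\bO$.
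\end{defn}

\begin{defn}[Weak solution]
A velocity field $u$ with $u(0)=u_0$ and $u\cdot n=g$ is a weak solution of \eqref{eq:E} if $\omega=\curl u$ is transported by $u$, with $\hat\omega=a+\kappa\,u\cdot n^\perp$ on $\Sigma_-$, and
\begin{equation}\label{eq:c}
\dot c_j=-\int_\Omega\omega\,u\cdot\nabla h_j\,dx\quad\text{for all }j.
\end{equation}
\end{defn}

Equation \eqref{eq:c} is the momentum equation tested with $H_j$. It makes the pressure single valued.

We use the following result on the linear problem.

\begin{prop}[{\cite{Boy}, \cite[Chapter VI]{BF}}]\label{prop:Boyer}
Given a velocity field $u$, bounded initial values, and bounded values on $\Sigma_-$, there is a bounded function transported by $u$, with bounded trace, which takes these values.
\end{prop}

The next lemma is the renormalization property of DiPerna and Lions \cite{DL}, up to the boundary as in \cite{Mis,Boy}. We include the proof in the form that we need.

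\begin{lem}\label{lem:ren}
If $f$ is transported by $u$ and $\beta$ is bounded and Lipschitz, then $\beta(f)$ is transported by $u$, with trace $\beta(\hat f)$.
\end{lem}

\begin{proof}
The function $f_\theta=J_\theta f$ is Lipschitz on $[0,T]\times\bO$, and $f_\theta(t)\to f(t)$ in $L^q$ for every $t$. By \eqref{eq:weak}, the remainder $r_\theta=(\partial_t+u\cdot\nabla)f_\theta$ equals
\[
\int_\Omega f(z)\big(u(x)-u(z)-\theta DN(x)u(x)\big)\cdot\nabla\eta_\theta\big(x-\theta N(x)-z\big)\,dz,
\]
where $\eta_\theta=\theta^{-2}\eta(\cdot/\theta)$. At a fixed time this expression has $L^1$ norm at most $C\|u\|_{W^{1,q}}\|f\|_q$, and it tends to zero if $f$ is smooth. By density and dominated convergence, $r_\theta\to0$ in $L^1((0,T)\times\Omega)$.

Hence $f_\theta$, $|f_\theta-f_{\theta'}|$ and $\beta(f_\theta)$, with their boundary values as traces, satisfy \eqref{eq:weak} up to errors that vanish as $\theta,\theta'\to0$. Take $\vp\ge0$ with $\vp|_\Sigma$ compactly supported in $\Sigma_+$ or in $\Sigma_-$. The identity for $|f_\theta-f_{\theta'}|$ shows that $f_\theta|_\Sigma$ converges in $L^1_{\rm loc}(\Sigma_+\cup\Sigma_-)$, and the identity for $f_\theta$ shows that the limit is $\hat f$. Since $\beta$ is bounded, $\beta(f_\theta)|_\Sigma\to\beta(\hat f)$ in $L^1(\mu)$. We can now pass to the limit in the identity for $\beta(f_\theta)$, for any $\vp$.
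\end{proof}

\begin{lem}\label{lem:apriori}
Every weak solution with admissible data satisfies
\[
\|u(t)\|_\infty\le C,\qquad \|\omega(t)\|_p+\|\hat\omega\|_{L^p(\mu)}\le C\Theta(p),\qquad p\ge4,
\]
where $C$ depends only on $\Omega$, $T$ and the data. If the data are bounded by $M$, then $u$, $\omega$ and $\hat\omega$ are bounded in terms of $\Omega$, $T$ and $M$.
\end{lem}

\begin{proof}
Let $\Sigma^t$ and $\Sigma^t_\pm$ be the parts of $\Sigma$ and $\Sigma_\pm$ before time $t$. Use Lemma~\ref{lem:ren} with $\beta(z)=\min\{|z|,k\}^p$ and $\vp=1$, and let $k\to\infty$. This gives
\[
\|\omega(t)\|_p^p+\int_{\Sigma_+^t}|\hat\omega|^p\,d\mu=\|\omega_0\|_p^p+\int_{\Sigma_-^t}|\hat\omega|^p\,d\mu,
\]
and therefore
\begin{equation}\label{eq:Lp}
\|\omega(t)\|_p+\|\hat\omega\|_{L^p(\Sigma^t,\mu)}\le C\Theta(p)+C\Big(\int_0^t\|u(s)\|_\infty^p\,ds\Big)^{1/p}.
\end{equation}
Adding \eqref{eq:c} to \eqref{eq:weak} with $\vp=h_j$, we find
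\[
\Big[c_j+\int_\Omega\omega h_j\,dx\Big]_0^t=-\int_{\Sigma^t}\hat\omega\,h_j\,g\,dS\,ds.
\]
Thus $|c(t)|$ is also bounded by the right hand side of \eqref{eq:Lp} with $p=4$. By \eqref{eq:BS},
\[
\|u(t)\|_\infty^4\le C+C\sup_{s\le t}\big(\|\omega(s)\|_4+|c(s)|\big)^4\le C+C\int_0^t\|u(s)\|_\infty^4\,ds.
\]
Gr\"onwall's inequality and \eqref{eq:Lp} prove the first claim. For bounded data, take $\Theta$ constant and let $p\to\infty$.
\end{proof}

\begin{prop}\label{prop:exist}
For all admissible data there exists a weak solution.
\end{prop}

\begin{proof}
Let $\beta_k(z)=\max\{-k,\min\{z,k\}\}$. Define $u^k(t)$ by the right hand side of \eqref{eq:BS}, with $b$ taken at time $t$, and with $\omega^k$ and $c^k$ taken at time $(t-1/k)^+$. Let $\omega^k$ be transported by $u^k$, with initial values $\beta_k(\omega_0)$ and inflow values $\beta_k(a)+\kappa\,u^k\cdot n^\perp$. Let $c^k$ solve \eqref{eq:c} for $(\omega^k,u^k)$, with $c^k_j(0)=\langle u_0,H_j\rangle$. Proposition~\ref{prop:Boyer} provides these functions on successive intervals of length $1/k$. The field $u^k$ is continuous because $\omega^k$ and $\curl b$ are weakly continuous in time and $K:L^4(\Omega)\to C(\bO)$ is compact.

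The proof of Lemma~\ref{lem:apriori} applies to this system, uniformly in $k$. Hence $c^k$, and $\int\omega^k\psi\,dx$ for each $\psi\in C_c^\infty(\Omega)$, are uniformly Lipschitz in time. Along a subsequence, $c^k$ converges uniformly, $\omega^k$ converges weakly in $L^4$ uniformly in time, and $\hat\omega^k$ converges weakly in $L^4(\mu)$. Then $u^k$ converges uniformly, and we may pass to the limit in \eqref{eq:BS}, \eqref{eq:weak} and \eqref{eq:c}.
\end{proof}

\section{Lipschitz stability along characteristics}

In this section, constants depend only on $\Omega$.

We need a distance in which two errors have the same cost. One is a displacement of all particles by $\sigma$. The other is the complete loss of a layer of particles of width $\sigma$. The norm dual to $W^{1,1}$ has this property. It makes no reference to labels, so no infimum over relabellings as in \cite{GT} is required.

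\begin{defn}[The metric $d$]
For $f,f_1,f_2\in L^\infty(\Omega)$, let
\[
\|f\|_*\coloneqq\sup\Big\{\int_\Omega f\psi\,dx\ \Big|\ \psi\in C_c^\infty(\R^2),\ \|\psi\|_{W^{1,1}(\R^2)}\le1\Big\},
\]
and $d(f_1,f_2)\coloneqq\|f_1-f_2\|_*$.
\end{defn}

Clearly $\|f\|_*\le\|f\|_\infty$. The extension and trace theorems for $W^{1,1}(\Omega)$ give
\begin{equation}\label{eq:dual}
\Big|\int_\Omega f\vp\,dx\Big|\le C\|f\|_*\|\vp\|_{W^{1,1}(\Omega)},\qquad
\Big|\int_\Omega\vp\curl w\,dx\Big|\le C\|w\|_\infty\|\vp\|_{W^{1,1}(\Omega)}
\end{equation}
for $\vp,w\in W^{1,q}(\Omega)$, $q>2$. In the other direction, the metric controls the velocity up to a logarithm.

\begin{lem}\label{lem:log}
For $f\in L^\infty(\Omega)$ and $L\ge1$,
\[
\|Kf\|_\infty\le C\big(L\|f\|_*+e^{-L}\|f\|_\infty\big).
\]
\end{lem}

\begin{proof}
Fix $x$ and let $\chi(z)=\min\{1,(e^L|x-z|-1)^+\}$. By \eqref{eq:K}, the function $(1-\chi)K(x,\cdot)$ has $L^1$ norm at most $Ce^{-L}$, and $\chi K(x,\cdot)$ has $W^{1,1}$ norm at most $CL$. Apply \eqref{eq:dual} to the latter.
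\end{proof}

We sort the particles with the help of a reference field. Let $F$ be a continuous vector field on $[0,T]\times\R^2$ such that, for some $\lambda\ge1$,
\begin{equation}\label{eq:F}
|F(t,x)|\le\lambda,\qquad |F(t,x)-F(t,x')|\le\lambda|x-x'|.
\end{equation}
Denote by $y(r;s,x)$ the solution of $y_r=F(r,y)$ with $y(s;s,x)=x$. We work on an interval $[t_0,t_1]$ with
\begin{equation}\label{eq:step}
\lambda(t_1-t_0)\le\gamma_0,
\end{equation}
where $\gamma_0\le\frac14$ is fixed in the next proof. For $r,s\in[t_0,t_1]$, the map $x\mapsto y(r;s,x)-x$ is bounded by $\gamma_0$ and has Lipschitz constant at most $2\gamma_0$.

Let $\delta(x)=\dist(x,\Omega)$, and define
\[
m(s,x)\coloneqq\max_{s\le r\le t_1}\delta\big(y(r;s,x)\big).
\]
For $0<\sigma\le\ell/2$ we divide the plane into the three sets
\[
A(s)\coloneqq\{m(s,\cdot)=0\},\quad B_\sigma(s)\coloneqq\{m(s,\cdot)\ge\sigma\},\quad G_\sigma(s)\coloneqq\{0<m(s,\cdot)<\sigma\}.
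\]
The particles in $A(s)$ stay in $\bO$ until time $t_1$. Those in $G_\sigma(s)$ leave, but a displacement of size $\sigma$ might have saved them.

\begin{lem}\label{lem:m}
If $\gamma_0$ is small enough, depending only on $\Omega$, then $m$ is Lipschitz, $|\nabla m|\le2$, and the following hold.
\begin{enumerate}
\item[(i)] $m_s+F\cdot\nabla m=0$ a.e.\ in $(t_0,t_1)\times\Omega$.
\item[(ii)] $m(s,x)>0$ if $(s,x)\in\Sigma$, $s<t_1$ and $F(s,x)\cdot n(x)>0$.
\item[(iii)] For every $s$, one has $N\cdot\nabla m\ge\frac12$ a.e.\ in $G_\sigma(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Writing $r=s+\vartheta(t_1-s)$ with $\vartheta\in[0,1]$, we see that $m$ is a maximum of uniformly Lipschitz functions, whose Lipschitz constants in $x$ are at most $2$. Since $\delta=0$ in $\Omega$, the function $m$ is constant along a characteristic as long as it remains in $\Omega$. This gives (i). In the situation of (ii), the characteristic leaves $\bO$ immediately.

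For (iii), we first show that
\begin{equation}\label{eq:delta}
\delta\big(z+\theta N(z)\big)\ge\delta(z)+\theta
\end{equation}
if $0<\delta(z)<\ell/2$ and $\theta>0$ is small. Let $x'\in\bO$ be a nearest point to $z+\theta N(z)$. Then $|x'-z|\le\ell$, so $B(x'-\theta N(z),\theta)\subset\Omega$ by \eqref{eq:N}. As $z\notin\bO$, it follows that $\delta(z)\le|z-x'+\theta N(z)|-\theta$, which is \eqref{eq:delta}.

Now let $x\in G_\sigma(s)$, and choose $r$ such that $z=y(r;s,x)$ satisfies $\delta(z)=m(s,x)$. Since $|z-x|\le\gamma_0$,
\[
\big|y\big(r;s,x+\theta N(x)\big)-z-\theta N(z)\big|\le\gamma_0\theta\big(2\|N\|_\infty+\|DN\|_\infty\big)\le\frac\theta2
\]
for small $\gamma_0$. Together with \eqref{eq:delta}, this yields $m(s,x+\theta N(x))\ge m(s,x)+\theta/2$ for small $\theta$, and (iii) follows.
\end{proof}

We can now bound the full charge for the set $G_\sigma$.

\begin{lem}\label{lem:G}
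For all $s\in[t_0,t_1]$ and $\chi\in W^{1,1}(\R^2)$,
\[
\int_{G_\sigma(s)}|\chi|\,dx\le C\sigma\|\chi\|_{W^{1,1}(\R^2)}.
\]
\end{lem}

\begin{proof}
The gradient of $\min\{m,\sigma\}$ equals $\nabla m$ a.e.\ in $G_\sigma(s)$ and vanishes a.e.\ elsewhere. By Lemma~\ref{lem:m}(iii),
\[
\int_{G_\sigma(s)}|\chi|\,dx\le2\int_{\R^2}|\chi|\,N\cdot\nabla\min\{m,\sigma\}\,dx=-2\int_{\R^2}\min\{m,\sigma\}\dv\big(|\chi|N\big)\,dx,
\]
and the claim follows.
\end{proof}

Given $\psi\in C_c^\infty(\R^2)$ with $\|\psi\|_{W^{1,1}}\le1$, define
\begin{equation}\label{eq:phi}
\phi_\sigma(s,x)\coloneqq\psi\big(y(t_1;s,x)\big)\Big(1-\frac{m(s,x)}{\sigma}\Big)^+.
\end{equation}
This function gives each particle in $A(s)$ its final value of $\psi$, and writes off the particles in $B_\sigma(s)$ before they leave. It is Lipschitz, and by Lemma~\ref{lem:m}(i),
\begin{equation}\label{eq:phieq}
(\partial_s+F\cdot\nabla)\phi_\sigma=0\ \text{ a.e.\ in }(t_0,t_1)\times\Omega,\qquad \phi_\sigma(t_1)=\psi\ \text{ in }\Omega.
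\end{equation}
The first factor in \eqref{eq:phi} has $W^{1,1}(\R^2)$ norm at most $C$. The gradient of the second is bounded by $2/\sigma$ and vanishes a.e.\ outside $G_\sigma(s)$. Lemma~\ref{lem:G} and the trace theorem therefore give
\begin{equation}\label{eq:phibd}
\|\phi_\sigma(s)\|_{W^{1,1}(\Omega)}+\|\phi_\sigma(s)\|_{L^1(\dO)}\le C,
\end{equation}
uniformly in $s$, $\sigma$ and $\lambda$.

Variation bounds up to the boundary were obtained by other means in \cite{BLN} for conservation laws, and in \cite{GKTT} for the Boltzmann equation in non-convex domains. What matters here is that \eqref{eq:phibd} uses nothing about $F$ beyond \eqref{eq:F}.

\begin{thm}\label{thm:lin}
For $i=1,2$, let $f_i$ be transported by a velocity field $u_i$ with normal component $g_i$, and assume $|f_i|\le1$ and $|\hat f_i|\le1$. Let $F$ satisfy \eqref{eq:F}, and set
\[
R(s)=\|(u_1-F)(s)\|_{L^\infty(\Omega)}+\|(u_2-F)(s)\|_{L^\infty(\Omega)}+\|(\hat f_1g_1^--\hat f_2g_2^-)(s)\|_{L^\infty(\dO)}.
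\]
Then, for $0\le t_0\le t\le T$,
\[
d\big(f_1(t),f_2(t)\big)\le Ce^{C\lambda(t-t_0)}d\big(f_1(t_0),f_2(t_0)\big)+C\int_{t_0}^te^{C\lambda(t-s)}R(s)\,ds.
\]
\end{thm}

\begin{proof}
Let $f=f_1-f_2$, and consider first an interval satisfying \eqref{eq:step}. Inserting $\phi_\sigma$ in \eqref{eq:weak} and using \eqref{eq:phieq}, we obtain
\begin{equation}\label{eq:id}
\begin{aligned}
\int_\Omega f(t_1)\psi\,dx&=\int_\Omega f(t_0)\phi_\sigma(t_0)\,dx\\
&\quad+\int_{t_0}^{t_1}\!\!\int_\Omega\big(f_1(u_1-F)-f_2(u_2-F)\big)\cdot\nabla\phi_\sigma\,dx\,ds\\
&\quad+\int_{t_0}^{t_1}\!\!\int_{\dO}\big(\hat f_1g_1^--\hat f_2g_2^-\big)\phi_\sigma\,dS\,ds\\
&\quad-\int_{t_0}^{t_1}\!\!\int_{\dO}\big(\hat f_1g_1^+-\hat f_2g_2^+\big)\phi_\sigma\,dS\,ds.
\end{aligned}
\end{equation}
By \eqref{eq:dual} and \eqref{eq:phibd}, the first three terms on the right are bounded by $C\|f(t_0)\|_*+C\int_{t_0}^{t_1}R\,ds$. The last term contains the unknown outgoing traces. Since $g_i^+\le(F\cdot n)^++R$, it is bounded by
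\[
C\int_{t_0}^{t_1}R\,ds+2\int_{t_0}^{t_1}\!\!\int_{\dO}|\phi_\sigma|\,(F\cdot n)^+\,dS\,ds.
\]
The second integral tends to zero as $\sigma\to0$, by Lemma~\ref{lem:m}(ii) and dominated convergence. Taking the supremum over $\psi$, we conclude that
\begin{equation}\label{eq:onestep}
\|f(t_1)\|_*\le C_0\|f(t_0)\|_*+C_0\int_{t_0}^{t_1}R\,ds
\end{equation}
with $C_0\ge2$ depending only on $\Omega$.

For a general interval $[t_0,t]$, apply \eqref{eq:onestep} on intervals of length $\gamma_0/\lambda$, going backwards from $t$. A contribution from time $s$ is then multiplied by at most $C_0^{1+\lambda(t-s)/\gamma_0}$.
\end{proof}

\section{Uniqueness and H\"older stability}

From now on, constants may also depend on $T$ and the data, but not on the parameter $L$ below. A weak solution need not be Lipschitz, so we compare it with a reference field that depends on the accuracy we want.

\begin{lem}\label{lem:F}
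Let $u$ be a weak solution with admissible data, and let $L\ge4$. There is a field $F$ satisfying \eqref{eq:F} with $\lambda=CL\Theta(L)$, such that $|F|\le C$ and
\[
|u-F|\le\lambda e^{-L}\quad\text{on }[0,T]\times\bO.
\]
\end{lem}

\begin{proof}
Note that $r^{1-2/L}\le e^2(r+e^{-L})$ for $r\ge0$. Hence \eqref{eq:BS}, Lemma~\ref{lem:apriori} and \eqref{eq:Hol} with $p=L$ give
\[
|u(t,x)-u(t,x')|\le\lambda'\big(|x-x'|+e^{-L}\big),\qquad \lambda'=CL\Theta(L).
\]
For each component $v$ of $u$, let the corresponding component of $F$ be
\[
\min\Big\{\sup|u|,\ \min_{z\in\bO}\big(v(t,z)+\lambda'|x-z|\big)\Big\}.
\]
This function is continuous, bounded by $\sup|u|$, and $\lambda'$-Lipschitz in $x$. On $\bO$ it lies between $v-\lambda'e^{-L}$ and $v$.
\end{proof}

Let $u_1$, $u_2$ be two weak solutions, with coefficients $c^1$, $c^2$ in \eqref{eq:BS}. Write
\[
\omega_1u_1-\omega_2u_2=u_1\curl(u_1-u_2)+\omega_2(u_1-u_2).
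\]
Then \eqref{eq:c} and \eqref{eq:dual} give
\begin{equation}\label{eq:cdiff}
|\dot c^1-\dot c^2|\le C\|u_1-u_2\|_\infty.
\end{equation}

We come to the main result. Lemmas~\ref{lem:log} and \ref{lem:F} each cost a factor $L$, and these two losses add rather than multiply. The same happens in the Lagrangian proof for $g=0$, see \cite{MP}. The final iteration is a discrete form of Osgood's argument, as used in \cite{Y95}.

\begin{thm}\label{thm:main}
For every $T>0$ and all admissible data, \eqref{eq:E} has exactly one weak solution on $[0,T]$.
\end{thm}

\begin{proof}
Existence is Proposition~\ref{prop:exist}. Let $u_1$ and $u_2$ be weak solutions with the same data. With the truncations $\beta_k(z)=\max\{-k,\min\{z,k\}\}$, define
\[
D(t)\coloneqq\sup_{k\ge1}\frac1k\,d\big(\beta_k(\omega_1(t)),\beta_k(\omega_2(t))\big)+|c^1(t)-c^2(t)|,
\]
where $k$ runs over real numbers. Then $D$ is bounded and $D(0)=0$. It is lower semicontinuous, since $\beta_k(\omega_i)$ is weakly continuous in time by Lemma~\ref{lem:ren}.

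Fix $L\ge4$, put $\eps=e^{-L}$, and let $F$ and $\lambda$ be given by Lemma~\ref{lem:F} for $u_1$. By Lemma~\ref{lem:apriori} we may choose $1\le k\le C\Theta(L)$ with $\|\omega_i(t)\|_L\le e^{-4}k$. For this $k$,
\[
\|\omega_i-\beta_k(\omega_i)\|_4^4\le k^{4-L}\|\omega_i\|_L^L\le(k\eps)^4.
\]
In \eqref{eq:BS}, we apply Lemma~\ref{lem:log} to $\beta_k(\omega_1)-\beta_k(\omega_2)$, and the boundedness of $K:L^4\to L^\infty$ to the remainder. This gives
\begin{equation}\label{eq:udiff}
\|u_1-u_2\|_\infty\le C(LkD+k\eps+D)\le C\lambda(D+\eps).
\end{equation}

Now let $k\ge1$ be arbitrary. By Lemma~\ref{lem:ren}, Theorem~\ref{thm:lin} applies to $f_i=\beta_k(\omega_i)/k$. On $\Sigma_-$ we have $|\hat f_1-\hat f_2|\le|\kappa|\,|u_1-u_2|$. Thus $R\le C\lambda(D+\eps)$, uniformly in $k$. Take the supremum over $k$, and use \eqref{eq:cdiff} and \eqref{eq:udiff} for the coefficients. We get
\[
D(t)+\eps\le Ce^{C\lambda(t-t_0)}\big(D(t_0)+\eps\big)+C\lambda\int_{t_0}^te^{C\lambda(t-s)}\big(D(s)+\eps\big)\,ds.
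\]
By Gr\"onwall's inequality, there is $C_1\ge1$ such that
\begin{equation}\label{eq:key}
D(t)\le C_1e^{C_1L\Theta(L)(t-t_0)}\big(D(t_0)+e^{-L}\big)
\end{equation}
for all $L\ge4$ and $0\le t_0\le t\le T$.

Suppose that $L$ is so large that $2C_1\le e^{L/4}$, and that $D(t_0)\le e^{-L}$. Then \eqref{eq:key} gives
\[
D(t)\le e^{-L/2}\quad\text{for }0\le t-t_0\le\frac1{4C_1\Theta(L)}.
\]
Fix a large integer $j$, and let $l>j$. Starting from $D(0)=0$, we use this with $L=2^l,2^{l-1},\dots,2^{j+1}$ and obtain
\[
D(t)\le e^{-2^j}\quad\text{for all }t\in[0,T]\text{ with }t\le\frac1{4C_1}\sum_{i=j+1}^l\frac1{\Theta(2^i)}.
\]
By \eqref{eq:Osg} the sum diverges as $l\to\infty$, so the bound holds on all of $[0,T]$. Letting $j\to\infty$ gives $D=0$. Hence $\omega_1=\omega_2$ and $c^1=c^2$, and $u_1=u_2$ by \eqref{eq:BS}.
\end{proof}

For bounded data the argument is quantitative. The two solutions need not have the same inlets.

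\begin{thm}\label{thm:stab}
Let $u_1$ and $u_2$ be the weak solutions with admissible data $(u_{0,i},b_i,a_i,\kappa_i)$ bounded by $M$, and set
\[
\eps_0=\|u_{0,1}-u_{0,2}\|_\infty+\|b_1-b_2\|_\infty+\|a_1-a_2\|_\infty+\|\kappa_1-\kappa_2\|_\infty.
\]
Then, with $C$ depending only on $\Omega$, $T$ and $M$,
\[
\|u_1(t)-u_2(t)\|_\infty\le C\eps_0^{\frac12e^{-Ct}},\qquad 0\le t\le T.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:apriori}, we may assume $0<\eps_0\le1$. This time let
\[
D(t)=d\big(\omega_1(t),\omega_2(t)\big)+|c^1(t)-c^2(t)|+\eps_0.
\]
By \eqref{eq:dual}, $D(0)\le C\eps_0$ and $\|\curl(b_1-b_2)\|_*\le C\eps_0$. From \eqref{eq:BS} and Lemma~\ref{lem:log},
\begin{equation}\label{eq:udiff2}
\|u_1-u_2\|_\infty\le CL\big(D+e^{-L}\big),\qquad L\ge4.
\end{equation}
The inflow condition gives $|\hat\omega_1g_1^--\hat\omega_2g_2^-|\le C(\eps_0+\|u_1-u_2\|_\infty)$. We apply Theorem~\ref{thm:lin} to a fixed multiple of $\omega_1$ and $\omega_2$, with $F$ from Lemma~\ref{lem:F}. As before, this leads to \eqref{eq:key}, now with $\Theta=1$.

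Choose $C_2\ge1$ such that $\tilde D=D/C_2\le e^{-4}$, and take $e^{-L}=\tilde D(t_0)$ in \eqref{eq:key}. For $C_1(t-t_0)\le\frac12$ we find
\[
\tilde D(t)\le2C_1\tilde D(t_0)^{1-C_1(t-t_0)}\le2C_1\tilde D(t_0)^{\exp(-2C_1(t-t_0))}.
\]
At most $2C_1T+1$ such steps give $\tilde D(t)\le C\eps_0^{\exp(-2C_1t)}$. Finally, \eqref{eq:udiff2} with $e^{-L}=\tilde D(t)$ gives $\|u_1(t)-u_2(t)\|_\infty\le C\tilde D(t)^{1/2}$.
\end{proof}

\section{The vanishing viscosity limit}

In this section $\dO$ is smooth, the data are admissible and bounded, and $g$ is Lipschitz in $(t,x)$. For $0<\nu\le1$ we consider the Navier--Stokes equations with Navier's law on the whole boundary,
\begin{equation}\label{eq:NS}
\begin{aligned}
&u^\nu_t+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\quad\dv u^\nu=0&&\text{in }\Omega,\\
&u^\nu\cdot n=g,\quad \omega^\nu=a^\nu\coloneqq a+\kappa\,u^\nu\cdot n^\perp&&\text{on }\dO.
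\end{aligned}
\end{equation}

\begin{defn}[Viscous solution]
A velocity field $u^\nu$ with $u^\nu(0)=u_0$, $u^\nu\cdot n=g$ and bounded vorticity $\omega^\nu$ is a solution of \eqref{eq:NS} if
\begin{equation}\label{eq:NSweak}
\begin{aligned}
\Big[\int_\Omega\omega^\nu\vp\,dx\Big]_{t_0}^{t_1}&=\int_{t_0}^{t_1}\!\!\int_\Omega\omega^\nu\mathcal L\vp\,dx\,dt-\nu\int_{t_0}^{t_1}\!\!\int_{\dO}a^\nu\partial_n\vp\,dS\,dt,\\
\mathcal L&\coloneqq\partial_t+u^\nu\cdot\nabla+\nu\Delta,
\end{aligned}
\end{equation}
for all $t_0<t_1$ and $\vp\in H^1(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^2\cap H_0^1)$, and if \eqref{eq:c} holds with $\nu\int_{\dO}a^\nu\partial_nh_j\,dS$ added on the right.
\end{defn}

Classical solutions satisfy this definition. No bound uniform in $\nu$ is assumed. We do have the maximum principle
\begin{equation}\label{eq:max}
\|\omega^\nu(t)\|_\infty\le M_t\coloneqq\max\big\{\|\omega_0\|_\infty,\|a^\nu\|_{L^\infty((0,t)\times\dO)}\big\}.
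\end{equation}
Indeed, $M_t\pm\omega^\nu$ satisfies \eqref{eq:NSweak} on $[0,t]$ with nonnegative initial and boundary values. It suffices to test with the solutions of $\mathcal L\vp=0$, $\vp|_\Sigma=0$, $0\le\vp(t)\in C_c^\infty(\Omega)$, for which $\vp\ge0$ and $\partial_n\vp\le0$.

We first show that $\omega^\nu$ is almost transported. The proof uses the exponential boundary layer of a permeable wall, see \cite{TW}, which we place in the test function.

\begin{lem}\label{lem:cons}
Suppose that $|u^\nu|+|\omega^\nu|\le M'$ on $[0,T']\times\Omega$. Then there is a function $\hat\omega^\nu$ with $|\hat\omega^\nu|\le C$ and $\hat\omega^\nu=a^\nu$ on $\Sigma_-$, such that $(\omega^\nu,\hat\omega^\nu,u^\nu)$ satisfies \eqref{eq:weak} for $t_1\le T'$ up to an error of at most
\[
C\nu^{1/3}\big(\|\vp_t\|_\infty+\sup_t\|\vp(t)\|_{C^2(\bO)}\big).
\]
The constant depends on $M'$, but not on $\nu$ or $T'\le T$.
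\end{lem}

\begin{proof}
Let $\alpha=\nu^{1/3}$, and normalize the norm of $\vp$ in the statement to be one. Mollifying $g^-$ at scale $\alpha$ and adding $\alpha$, we get a smooth function $k$ on $\Sigma$ with
\[
\alpha\le k\le C,\qquad|k-g^-|\le C\alpha,\qquad|k_t|+|\nabla k|+\alpha|\nabla^2k|\le C.
\]
Let $\rho=\dist(\cdot,\dO)$, and extend $g$ and $k$ to a collar of $\dO$, as constants along the normals. Set $E=\chi(\rho)e^{-k\rho/\nu}$, where $\chi$ is a cutoff supported in the collar and equal to one near $\rho=0$.

In the collar, $\nabla k\cdot\nabla\rho=0$ and $|\nabla\rho|=1$. Moreover, $u^\nu\cdot\nabla\rho=-g+O(\rho^{1/2})$ by \eqref{eq:BS} and \eqref{eq:Hol}. Differentiating, we find
\[
\Big|\mathcal LE-(g+k)\frac k\nu E\Big|\le C\Big(1+\frac\rho\nu+\frac{k\rho^{1/2}}\nu\Big)e^{-k\rho/\nu}.
\]
The integral of the right hand side along a normal is at most $C(\nu/k+\nu/k^2+(\nu/k)^{1/2})\le C\alpha$. Since $g+k=g^++O(\alpha)$, we have, at every time,
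\begin{equation}\label{eq:layer}
\Big\|\mathcal LE-g^+\frac k\nu E\Big\|_1+\Big\|\rho\,\frac k\nu E\Big\|_1+\|E\|_1+\nu\|\nabla E\|_1\le C\alpha.
\end{equation}

Insert $\vp(1-E)$ in \eqref{eq:NSweak}, and note that
\[
\mathcal L\big(\vp(1-E)\big)=(1-E)\mathcal L\vp-\vp\,\mathcal LE-2\nu\nabla\vp\cdot\nabla E.
\]
On $\Sigma$ we have $-\nu\partial_n(\vp(1-E))=k\vp=g^-\vp+O(\alpha)$, which gives the inflow term in \eqref{eq:weak}. On $\Sigma_+$ define
\[
\hat\omega^\nu(t,x)=\int_0^\infty\Big(\omega^\nu\frac k\nu E\Big)\big(t,x-\rho n(x)\big)\,\mathcal J(x,\rho)\,d\rho,
\]
where $\mathcal J$ is the Jacobian of the normal coordinates. This function is bounded by $C$. By \eqref{eq:layer},
\[
\int_\Omega\omega^\nu\vp\,\mathcal LE\,dx=\int_{\dO}\hat\omega^\nu\vp\,g^+\,dS+O(\alpha),
\]
which gives the outflow term. The term $\nu\Delta\vp$ and all other terms containing $E$ contribute $O(\alpha)$.
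\end{proof}

\begin{thm}\label{thm:visc}
Let $u$ be the weak solution of \eqref{eq:E}. There are $\nu_0>0$ and $C$ such that every solution of \eqref{eq:NS} on $[0,T]$ with the same data and $\nu\le\nu_0$ satisfies
\[
\|u^\nu(t)-u(t)\|_\infty\le C\nu^{\frac1{60}e^{-Ct}},\qquad0\le t\le T.
\]
\end{thm}

\begin{proof}
Let $[0,T']$ be the largest subinterval of $[0,T]$ starting at zero on which $\|u^\nu-u\|_\infty\le1$. On this interval $\omega^\nu$ is bounded uniformly in $\nu$, by \eqref{eq:max}, so Lemma~\ref{lem:cons} applies. Set
\[
D(t)=d\big(\omega^\nu(t),\omega(t)\big)+|c^\nu(t)-c(t)|+\nu^{1/30}.
\]
Fix $C_2$ so large that $D/C_2$ stays below a small constant depending only on $\Omega$. We follow the proof of Theorem~\ref{thm:stab}. It uses \eqref{eq:key} only for small $\eps=e^{-L}$ with
\begin{equation}\label{eq:range}
\eps\ge\nu^{1/30}/C_2.
\end{equation}
For such $L$, take $F$ and $\lambda=CL$ from Lemma~\ref{lem:F}. We claim that \eqref{eq:onestep} holds for $f=\omega^\nu-\omega$, with a larger constant and with $C\eps$ added on the right.

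Mollifying $\psi$ at scale $\eps$ changes $\int f(t_1)\psi\,dx$ by at most $C\eps$. We may therefore assume that $\|\psi\|_{C^1}\le C\eps^{-2}$. Let $\phi=\phi_\sigma$ with $\sigma=\eps^2$. Its Lipschitz constant on $[t_0,t_1]\times\bO$ is at most $C\eps^{-4}$.

We need a quantitative form of Lemma~\ref{lem:m}(ii). Let $x\in\dO$, $s\le t_1-\eps$, and $s\le r\le s+\eps$. Since $|F|\le C$, we have $|y(r;s,x)-x|\le C\eps$. As $g$ is Lipschitz in time,
\[
F\big(r,y(r;s,x)\big)\cdot n(x)\ge g(s,x)-C\lambda\eps.
\]
Integrate in $r$, and use $\delta(z)\ge(z-x)\cdot n(x)-C|z-x|^2$. This gives $m(s,x)\ge\eps(g(s,x)-C\lambda\eps)$. Hence $\phi(s,x)=0$ unless $g(s,x)\le C\lambda\eps$. Using \eqref{eq:phibd}, also for $s>t_1-\eps$, we obtain
\begin{equation}\label{eq:out}
\int_{t_0}^{t_1}\!\!\int_{\dO}|\phi|\,g^+\,dS\,ds\le C\lambda\eps(t_1-t_0)+C\eps\le C\eps.
\end{equation}

Now let $\vp=J_\theta\phi$ with $\theta=\eps^5$. It satisfies \eqref{eq:phibd}, and by \eqref{eq:phieq} and \eqref{eq:F},
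\[
|\vp-\phi|\le C\eps,\qquad|\vp_s+F\cdot\nabla\vp|\le C\lambda\eps,\qquad\|\vp_s\|_\infty+\sup_s\|\vp(s)\|_{C^2}\le C\eps^{-9}.
\]
The error in Lemma~\ref{lem:cons} is at most $C\nu^{1/3}\eps^{-9}\le C\eps$, by \eqref{eq:range}. Thus \eqref{eq:id} holds with $\vp$ in place of $\phi_\sigma$, up to an error $C\eps$. Its last term is at most $C\eps$ by \eqref{eq:out}, and the others are estimated as before. This proves the claim.

On iterating, the additional terms sum to at most $Ce^{C\lambda(t-t_0)}\eps$. Moreover, \eqref{eq:udiff2} is unchanged, and \eqref{eq:cdiff} holds with $C\nu$ added. We arrive at \eqref{eq:key} with $\Theta=1$ in the range \eqref{eq:range}. The end of the proof of Theorem~\ref{thm:stab}, with $\eps_0=\nu^{1/30}$, gives the stated estimate on $[0,T']$. For small $\nu$ its right hand side is less than $\frac12$, so $T'=T$ by continuity.
\end{proof}

\begin{rem}
The exponent $\frac1{60}$ has not been optimized, and we make no claim about the no-slip condition. Corners other than those of a rectangle are excluded in Section~4 because \eqref{eq:K} may fail there. Theorem~\ref{thm:lin} does not use \eqref{eq:K}.
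\end{rem}

\appendix
\section{An example}

\begin{exmp}\label{exmp}
We give smooth data, compatible to all orders at $t=0$, for which \eqref{eq:E} has no solution with continuous vorticity. Let
\[
\Omega=\{1<|x|<2\},\qquad u_0=b=(1,0),\qquad\kappa=0.
\]
The fluid enters through the left half of the outer circle and the right half of the inner circle. Let $a=0$ on the outer circle and $a=\gamma\chi(t)$ on the inner one, where $\chi$ is smooth, vanishes near $t=0$, and equals one near $t=T$.

For $\gamma=0$ the solution is the uniform stream $(1,0)$. By Theorem~\ref{thm:stab}, the first component of $u$ remains positive for small $\gamma>0$. By Lemma~\ref{lem:ren}, the bounded function $|\omega|$ is transported by $u$. We test it with $\vp=x_1^-$. Since $u\cdot\nabla\vp\le0$ in $\Omega$ and $\hat\omega\vp=0$ on $\Sigma_-$, we get
\[
\int_\Omega|\omega(t)|\,x_1^-\,dx\le0.
\]
Hence $\omega=0$ in the left half of the annulus.

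If $\omega$ were continuous on $[0,T]\times\bO$, its boundary values on $\Sigma_-$ would equal $\hat\omega$, by the proof of Lemma~\ref{lem:ren}. At time $T$ and at the point $(0,1)$, it would then have the limit $0$ from the left and the limit $\gamma$ along the inlet. So $\omega$ is discontinuous, and by Theorem~\ref{thm:main} there is no other solution.
\end{exmp}

\end{document}
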